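\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\bH}{\mathbf H}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Alb}{Alb}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\alg}{\mathrm{alg}}\newcommand{\rat}{\mathrm{rat}}

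\title{\sc Albanese 1-motives of algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex projective variety. We attach to the $r$-cycles of $X$
an algebraically defined ind-1-motive $\Alb_r(X)$, whose Hodge realization is
the Lawson homology group $L_rH_{2r+1}(X)$ modulo torsion. We determine the
kernel of Walker's morphic Abel--Jacobi map and show that this map is
universal, proving a conjecture of Ayoub and Barbieri-Viale.

We then show that the closure of rational equivalence in the Chow topology
has no algebraic definition. On smooth projective $n$-folds it fails to be
invariant under automorphisms of $\C$ for every $r$ with $1\le r\le n-3$, and
this range is optimal. The proof recovers the Picard 1-motive of an affine
curve from the one-cycles of a smooth projective fourfold.
\end{abstract}

{\small\tableofcontents}

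\setcounter{section}{-1}
\section{Introduction}

Deligne \cite[III, \S10.4.1]{D} predicted that certain 1-motives, extracted
from the cohomology of a variety by Hodge theory, can also be constructed by
algebra alone. Barbieri-Viale and Srinivas \cite{BS} did this for $H^1$,
$H_1$, $H^{2n-1}$ and $H_{2n-1}$, and obtained a universal Abel--Jacobi map
for zero-cycles on singular varieties. Other degrees are treated in
\cite{BRS}, \cite{R} and \cite{BK}. Here we ask the corresponding question for
cycles of any dimension: which transcendental invariants of an algebraically
trivial cycle are algebraically defined?

\subsection*{The conjecture}
Let $A_r(X)$ be the group of algebraically trivial $r$-cycles modulo rational
equivalence. For smooth $X$, Griffiths' Abel--Jacobi map on $A_r(X)$ and
Walker's lift of it through an isogeny are compatible with automorphisms of
$\C$, by the work of Achter, Casalaina-Martin and Vial \cite{ACV}. There are
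two finer transcendental invariants.

The first is the \emph{morphic Abel--Jacobi map} of Walker \cite{W},
$$\Phi:A_r(X)\longrightarrow J_r(X)=\Ext^1(\Z,L_rH_{2r+1}(X)),$$
which uses the ind-mixed Hodge structure on Lawson homology \cite{FM}. Ayoub
and Barbieri-Viale \cite[\S3]{AB} defined higher Albanese sheaves by applying
their Albanese functor to the Chow sheaves of $X$, and conjectured that one
recovers $J_r(X)$ in this way.

The second is the Hausdorff quotient $Q_r(X)$ of $A_r(X)$, obtained by
dividing by the closure of rational equivalence in the Chow topology
\cite{LF}. Chen and Hu \cite{CH} show that this closure is an adequate
equivalence relation. If $X$ is smooth of dimension $n$ and $r=0$, $n-2$ or
$n-1$, it is the kernel of the classical Abel--Jacobi map on algebraically
trivial cycles (a result of Hu, see \cite[(2.8)]{CH}), so it is algebraically
defined.

\subsection*{The results}
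The first invariant is always algebraically defined, and the second is not.

Call a cycle \emph{Albanese equivalent to zero} if it is a sum of images,
under algebraic families of cycles, of zero-cycles in the Albanese kernels of
smooth projective parameter varieties (Definition~\ref{albeq}).

\begin{main}\label{A}
Let $X$ be a complex projective variety.
\begin{enumerate}
\item[(i)] There is an algebraically defined ind-1-motive $\Alb_r(X)$ with
Hodge realization $L_rH_{2r+1}(X)/(\mathrm{torsion})$.
\item[(ii)] The map $\Phi$ is surjective, and $\Phi(z)=0$ if and only if $z$
is Albanese equivalent to zero.
\item[(iii)] Let $M=[\Lambda\to G]$ be a 1-motive with $\Lambda\to G$
injective. Regular homomorphisms $A_r(X)\to G(\C)/\Lambda$ correspond
bijectively, through $\Phi$, to morphisms $\Alb_r(X)\to M$.
\item[(iv)] If $X$ is smooth, $J_r(X)$ is the group of complex points of the
higher Albanese sheaf of Ayoub and Barbieri-Viale.
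\end{enumerate}
\end{main}

The surjectivity in (ii) goes back to \cite{W}. The proof of Theorem~\ref{A}
is short: we apply the homological Albanese 1-motive $\Alb^-$ of \cite{BS} to
the Chow varieties of $X$. Most of the paper is spent on the next result.

\begin{main}\label{B}
Let $C$ be a smooth connected projective curve, $S\subset C$ a non-empty
finite set, and
$$M=\Pic^+(C-S)=[\Div^0_S(C)\xrightarrow{u}\Pic^0(C)],\qquad
J(M)=\Pic^0(C)/\operatorname{im}u .$$
There are a smooth projective fourfold $Y$, a correspondence
$\Gamma\in CH^3(C\times Y)$ with $\Gamma_*[c]=0$ for all $c\in S$, a morphism
$\psi:\Alb_1(Y)\to M$ and an integer $N\ge1$ such that
$$J(M)\xrightarrow{\Gamma_*}A_1(Y)\xrightarrow{\Phi}J_1(Y)
\xrightarrow{\psi}J(M)$$
is multiplication by $N$. If $u$ is injective, there is a morphism
$\iota:M\to\Alb_1(Y)$ with $\psi\iota=N$.
\end{main}

The closure of a finitely generated subgroup of a complex torus depends on
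the embedding of the ground field in $\C$. Theorem~\ref{B} transports this
dependence to the Chow group of a smooth projective variety.

\begin{main}\label{Cc}
Let $1\le r\le n-3$. There are a smooth complex projective $n$-fold $X$, an
algebraically trivial $r$-cycle $z$ on $X$ and $\sigma\in\mathrm{Aut}(\C)$
such that:
\begin{enumerate}
\item[(i)] no non-zero multiple of $z$ lies in the closure of the rationally
trivial cycles of $X$;
\item[(ii)] the cycle $\sigma z$ is a limit of rationally trivial cycles of
$\sigma X$;
\item[(iii)] every regular homomorphism from $A_r(X)$ to an abelian variety
kills $z$.
\end{enumerate}
Moreover, $X$ carries a family of cycles, parametrized by an elliptic curve,
whose image in $Q_r(X)$ is a circle.
\end{main}

Thus $Q_r(X)$ has in general no complex structure for which algebraic
families of cycles are holomorphic. Serre \cite{Se} showed that conjugate
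varieties need not be homeomorphic, and Theorem~\ref{Cc} is a statement of the
same kind for Chow groups.

Our fourfold is a very general hypersurface in a singular fivefold, chosen to
miss the singular point. We extend Nori's connectivity theorem \cite{N} to
this situation by his method (Appendix~\ref{app}), and obtain $\psi$ with
rational coefficients. Related uses of Nori's theorem are found in \cite{GM}
for Deligne cohomology and in \cite{F2} for Lawson homology.

A rational morphism does not suffice, because $\Alb_1(Y)$ is an ind-object and
the denominators could be unbounded. We bound them by writing homology classes
of the ambient variety as sums of cones over vanishing $4$-tori. Such a torus
can be moved off any given subvariety. The idea of controlling divisibility of
cycles by classes which survive at the generic point is due to Bloch and
Esnault \cite{BE}, who use $p$-adic methods; see also \cite{Sc} for an argument
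by degeneration.

\subsection*{Some further questions}
We treat only algebraically trivial cycles. We do not settle whether the
kernel of Griffiths' map on all homologically trivial cycles is invariant
under $\mathrm{Aut}(\C)$. Our fourfolds are generic members of a linear
system, and we do not know if Theorem~\ref{Cc} can hold for a variety defined
over $\overline\Q$. Nor do we compute the whole of $\Alb_1(Y)$.

\section*{Notations}
Varieties are reduced, separated and of finite type, over $\C$ unless we say
otherwise. We write $\cZ_r(X)$ for the group of $r$-cycles, and
$\cZ_r(X)_{\alg}$, $\cZ_r(X)_{\rat}$ for the algebraically and the rationally
trivial ones. The zero-cycles of degree zero on $V$ form $\cZ_0(V)_0$.

The Chow monoid $\cC=\cC_r(X)$ is the disjoint union of the Chow varieties of
effective $r$-cycles \cite[I.3]{K}. Its connected components $\cC_\alpha$ are
projective varieties, indexed by a commutative monoid. A cycle is algebraically
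trivial if and only if it is a difference of two points of one $\cC_\alpha$
\cite{F1}. A morphism $f:V\to\cC$ induces a homomorphism
$f_\sharp:\cZ_0(V)\to\cZ_r(X)$.

The Chow topology on $\cZ_r(X)$ is the final topology for the difference maps
$\cC_\alpha\times\cC_\beta\to\cZ_r(X)$. It is a group topology in which
$\cZ_r(X)_{\alg}$ is open \cite{LF}, and
$Q_r(X)=\cZ_r(X)_{\alg}/\overline{\cZ_r(X)_{\rat}}$.

\section{Preliminaries on 1-motives}

\subsection{Jacobians}
For an integral mixed Hodge structure $H$ of weights $\le0$, put
$$J(H)=H_\C/(F^0+H_\Z)=\Ext^1(\Z,H),$$
with the quotient topology. We extend $J$ to ind-objects by passing to the
limit. If $H/(\mathrm{torsion})$ is the Hodge realization $T_{Hodge}(M)$ of
$M=[\Lambda\xrightarrow{u}G]$, then $H_\C/F^0=\mathrm{Lie}\,G$ and
$$J(H)=J(M):=G(\C)/u(\Lambda),$$
see \cite[III, \S10.1.3]{D}. The lattice of $T_{Hodge}(M)$ injects into
$\mathrm{Lie}\,G$ exactly when $u$ is injective.

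We use two of the 1-motives of \cite[\S\S4--5]{BS}: $\Pic^+(V)$, which
realizes $H^1(V,\Z(1))$, and $\Alb^-(V)$, which realizes
$H_1(V,\Z)/(\mathrm{torsion})$. They are functorial, and are defined
algebraically over any field of characteristic zero.

\subsection{Abel's theorem for singular varieties}\label{abelsec}
Let $V$ be a connected projective variety, and put $J(V)=J(H_1(V,\Z))$. Choose
a smooth projective hypercovering $\pi:V_\bullet\to V$, and let
$\delta=d_0-d_1$ be the difference of the face maps from $V_1$ to $V_0$. Then
$$\Omega(V):=F^1H^1(V,\C)=\ker\bigl(\delta^*:H^0(V_0,\Omega^1)\to
H^0(V_1,\Omega^1)\bigr)$$
is dual to $H_1(V,\C)/F^0$.

A class in $H_1(V,\Z)$ is represented by a $1$-chain $\gamma$ on $V_0$ and a
zero-cycle $y$ on $V_1$ with $\partial\gamma=\delta y$, and its pairing with
$\omega\in\Omega(V)$ is $\int_\gamma\omega$. As $V_1\to V_0\times_VV_0$ is
surjective, such a $y$ exists if and only if $\pi_*\partial\gamma=0$. Hence
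$$J(V)=\Omega(V)^\vee\Big/\Bigl\{\int_\gamma\ :\ \pi_*\partial\gamma=0\Bigr\}.$$
Every $w\in\cZ_0(V)_0$ has the form $\pi_*\partial\gamma$, and we set
$a_V(w)=\int_\gamma\in J(V)$. Since morphisms lift to suitable hypercoverings,
$a_V$ is functorial and independent of choices. The map
$v\mapsto a_V([v]-[v_0])$ is continuous, because it is so after composition
with the proper surjection $V_0\to V$.

\begin{lemma}\label{abel}
The map $a_V$ is surjective. Its kernel consists of the cycles
$\pi_*\tilde w$, where $\tilde w$ has degree zero and trivial Albanese image on
each component of $V_0$.
\end{lemma}
\begin{proof}
On a smooth projective variety, every linear form on the holomorphic $1$-forms
is the integral over some integral $1$-chain (Jacobi inversion). This gives
surjectivity. The cycles $\pi_*\tilde w$ lie in the kernel by functoriality.

Suppose $a_V(w)=0$. We can choose $\gamma$ with $\pi_*\partial\gamma=w$ such
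that $\int_\gamma$ vanishes on $\ker\delta^*$. Then $\int_\gamma$ factors
through $\delta^*$, so Jacobi inversion on $V_1$ gives a $1$-chain $\gamma'$
with $\int_\gamma=\int_{\delta\gamma'}$ on $H^0(V_0,\Omega^1)$. Take
$\tilde w=\partial(\gamma-\delta\gamma')$.
\end{proof}

\section{Higher Albanese 1-motive: $\Alb_r$}

\subsection{Definition and Hodge realization of $\Alb_r$}
Let $X$ be projective. Addition of a cycle $e\in\cC_\beta$ induces a morphism
$\Alb^-(\cC_\alpha)\to\Alb^-(\cC_{\alpha+\beta})$. It depends only on $\beta$,
as one sees on realizations. These morphisms form a filtered system.

\begin{defn}
The \emph{Albanese ind-1-motive of $r$-cycles} on $X$ is
$$\Alb_r(X)=\text{``}\varinjlim_\alpha\text{''}\ \Alb^-(\cC_\alpha).$$
\end{defn}

The definition makes sense over any algebraically closed field of
characteristic zero, and commutes with isomorphisms and extensions of such
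fields. Over $\C$, put
$$\bH_r(X)=\varinjlim_\alpha H_1(\cC_\alpha,\Z).$$
The space $\cZ_r(X)$ is a homotopy-theoretic group completion of $\cC$
\cite{LF}. Therefore
$$\bH_r(X)=H_1(\cZ_r(X)_{\alg},\Z)=\pi_1\cZ_r(X)=L_rH_{2r+1}(X),$$
and the resulting ind-mixed Hodge structure is that of \cite{FM} and \cite{W}.
This proves Theorem~\ref{A}(i), and shows that
$J_r(X)=\varinjlim J(\cC_\alpha)$.

\subsection{The Abel--Jacobi map}
For $z=c-c'$ with $c,c'\in\cC_\alpha$, let $\Phi(z)$ be the image of
$a_{\cC_\alpha}([c]-[c'])$ in $J_r(X)$. If also $z=e-e'$ with
$e,e'\in\cC_\beta$, then $[c+e']-[c'+e']=[e+c']-[e'+c']$, so $\Phi(z)$ is well
defined. The identity
$$[c+e]-[c'+e']=([c+e]-[c'+e])+([c'+e]-[c'+e']),$$
valid for any two pairs, shows that $\Phi$ is additive. Consequently, for $V$
connected and projective and $f:V\to\cC$,
\begin{equation}\label{comp}
\Phi(f_\sharp w)=f_*a_V(w)\qquad(w\in\cZ_0(V)_0).
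\end{equation}
Taking $V=\PP^1$ shows that $\Phi$ factors through $A_r(X)$. Formula
(\ref{comp}) for smooth curves $V$ determines $\Phi$. Walker's map satisfies
it, being classical on curves and compatible with flat pull-back and proper
push-forward \cite{W}. So $\Phi$ is the morphic Abel--Jacobi map.

\begin{defn}\label{albeq}
A cycle is \emph{Albanese equivalent to zero} if it is a sum of cycles
$f_\sharp w$, where $V$ is smooth, connected and projective, $f:V\to\cC$ is a
morphism, and $w\in\cZ_0(V)_0$ has trivial Albanese image.
\end{defn}

Modulo rational equivalence one gets the same subgroup by using arbitrary
correspondences from $V$ to $X$. Indeed, over a dense open subset of $V$ a
correspondence is a difference of two maps to $\cC$. These become morphisms on
a smooth blow-up of $V$, which has the same $CH_0$ and the same Albanese
variety.

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
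Surjectivity follows from Lemma~\ref{abel} and (\ref{comp}). By (\ref{comp}),
$\Phi$ kills the cycles which are Albanese equivalent to zero. Conversely, let
$z=c-c'$ and $\Phi(z)=0$. After adding a common effective cycle to $c$ and
$c'$, we have $a_{\cC_\alpha}([c]-[c'])=0$. Lemma~\ref{abel}, applied to
$V=\cC_\alpha$, gives $[c]-[c']=\pi_*\tilde w$. Hence $z=\pi_\sharp\tilde w$.
\end{proof}

\subsection{Universality}
Let $M=[\Lambda\xrightarrow{u}G]$ with $u$ injective. A homomorphism
$\varphi:A_r(X)\to J(M)$ is \emph{regular} if, for every $f:V\to\cC$ with $V$
smooth, connected and projective, the map $v\mapsto\varphi(f(v)-f(v_0))$ lifts
to a morphism $V\to G$. For $\Lambda=0$ this is the usual notion.

\begin{proof}[Proof of Theorem~\ref{A}(iii)]
A morphism $\Alb_r(X)\to M$ gives a regular homomorphism by (\ref{comp}).

Conversely, let $\varphi$ be regular and take a hypercovering
$V_\bullet\to\cC_\alpha$ as in Section~\ref{abelsec}. Then $\varphi$ lifts to a
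homomorphism $\Alb(V_0)\to G$. Its composite with
$\delta:\Alb(V_1)\to\Alb(V_0)$ takes values in the countable group
$u(\Lambda)$, so it is zero. For the same reason the lift is unique. Its
differential is therefore a linear map
$\lambda:\Omega(\cC_\alpha)^\vee\to\mathrm{Lie}\,G$.

If $\pi_*\partial\gamma=0$, then $\exp\lambda(\int_\gamma)\in u(\Lambda)$. So
$\lambda$ sends $H_1(\cC_\alpha,\Z)$ into the lattice of $T_{Hodge}(M)$. This
map respects $F^0$ by construction. It respects weights because it sends
$H_1(V_0)$ into $H_1(G)$. By uniqueness these maps are compatible as $\alpha$
varies, and they define the only morphism $\Alb_r(X)\to M$ inducing $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(iv)]
We use the following facts from \cite{AB}. On \'etale sheaves with transfers
there is a functor $\Alb$, commuting with colimits, and a natural map
$\cF\to\Alb(\cF)$. For $\cF=\Z_{tr}(V)$, with $V$ smooth, this map is the
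epimorphism onto Serre's Albanese scheme of $V$. It follows that
$\cF\to\Alb(\cF)$ is always an epimorphism. By right exactness, if
$\cF'\to\cF$ is an epimorphism, then $\Alb(\cF)$ is the quotient of $\cF$ by
the image of $\ker(\cF'\to\Alb(\cF'))$.

Let $X$ be smooth of dimension $n$, and let $\cF$ be the sheaf associated to
$U\mapsto CH^{n-r}(U\times X)$. Since cycles extend to compactifications,
$\cF$ is a quotient of the sum of the $\Z_{tr}(V)$ over all smooth connected
projective $V$ and all classes in $CH^{n-r}(V\times X)$. Taking complex points
is exact, so $\Alb(\cF)(\C)$ is $CH_r(X)$ modulo Albanese equivalence.

Finally, $\pi_0\cF=CH_r(X)/A_r(X)$ by \cite[\S3]{AB}, and
$\cF\cong\cF^0\oplus\pi_0\cF$ because $A_r(X)$ is divisible. Thus the higher
Albanese sheaf $\Alb(\cF^0)=\Alb(\cF)^0$ has as its complex points the group
$A_r(X)$ modulo Albanese equivalence. This is $J_r(X)$ by (ii).
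\end{proof}

\subsection{The Chow topology}
\begin{lemma}\label{cont}
For any morphism $\psi:\Alb_r(X)\to M$ to a 1-motive, the homomorphism
$\psi\Phi:\cZ_r(X)_{\alg}\to J(M)$ is continuous.
\end{lemma}
\begin{proof}
Suppose that $\cC_\alpha\times\cC_\beta$ maps into $\cZ_r(X)_{\alg}$. There is
an effective cycle $e$ such that $\cC_\alpha+e$ and $\cC_\beta+e$ lie in one
component $V$. The map $(c,c')\mapsto a_V([c+e]-[c'+e])$ is continuous, and so
is $J(V)\to J(M)$.
\end{proof}

\section{A family of fourfolds}
We fix $C$ and $S$ as in Theorem~\ref{B}.

\subsection{The ambient fivefold}
Let $\Pi=\PP^2\times\PP^2$, with hyperplane classes $h_1$ and $h_2$. Let
$\Fl\subset\Pi$ be the flag threefold, a smooth divisor of class $h_1+h_2$. Put
$\zeta=h_1^2-h_1h_2+h_2^2$. Then $(h_1+h_2)\zeta=0$. Since rational and
numerical equivalence agree on $\Fl$, we obtain
\begin{equation}\label{zeta}
\zeta|_{\Fl}=0\ \text{ in }CH^2(\Fl),\qquad\deg\zeta^2=3 .
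\end{equation}

Let $W$ be the blow-up of $C\times\Pi$ along $S\times\Fl$, with projection
$p:W\to C$. We keep the names $h_i$ and $\zeta$ for the pull-backs to $W$. The
fibre over $c\in S$ is $D_c+D'_c$. Here $D'_c$ is exceptional, a
$\PP^1$-bundle over $\Fl$, and $D_c\cong\Pi$ has normal bundle $\cO(-1,-1)$.
Put
$$D=\textstyle\sum_{c\in S}D_c,\qquad W^\circ=W-D .$$
Note that $W^\circ$ contains $(C-S)\times\Pi$.

\begin{lemma}\label{contract}
There is a morphism $\pi:W\to\overline W$ onto a projective variety which sends
$D$ to a point $o$ and maps $W^\circ$ isomorphically onto $\overline W-o$.
Moreover
\begin{equation}\label{star}
R^j\pi_*\bigl(\Omega^i_W(\log D)(-D)\bigr)=0\qquad(j>0,\ i\ge0).
\end{equation}
\end{lemma}
\begin{proof}
For a divisor $\mathfrak d$ of large degree on $C$, the class
$$\textstyle h_1+h_2+p^*\mathfrak d-\sum D'_c=h_1+h_2+p^*(\mathfrak d-S)+D$$
is base point free and has positive degree on the curves dominating $C$. It is
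trivial on $D$. Now take a curve in a fibre of $p$, not contained in $D$. Both
$h_1+h_2$ and $D$ have non-negative degree on it. If the first degree is zero,
the curve is a ruling of some $D'_c$ and the second degree is one.

Hence the Stein factorization of the associated map contracts each $D_c$ to a
point and is an isomorphism elsewhere. Identifying these finitely many points
gives $\overline W$.

By the theorem on formal functions and the residue sequence, (\ref{star})
follows from $H^j(\Pi,\Omega^i_\Pi(l,l))=0$ for $j,l>0$. This holds by Bott's
formula for $\PP^2$ and the K\"unneth formula.
\end{proof}

Fix a very ample $\cO(1)$ on $\overline W$, and let $L=\cO(m)$ with $m$ large.
Regard $\A=H^0(\overline W,L)$ as an affine space. Let $T\subset\A$ be the open
set of sections $b$ which do not vanish at $o$ and whose zero locus $Y_b$ is
smooth. Thus $Y_b$ is a smooth projective fourfold contained in $W^\circ$. For
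$B\to T$, let $Y_B\subset W^\circ\times B$ be the induced family.

\begin{propose}\label{nori}
If $m$ is large enough, then $H^i(W^\circ\times B,Y_B;\Q)=0$ for all $i\le8$
and all smooth morphisms $B\to T$.
\end{propose}
\begin{proof}
This is proved in Appendix~\ref{app}.
\end{proof}

\subsection{Toric thimbles}\label{thimblesec}
Let $W'=(C-S)\times\A^2\times\A^2\subset W^\circ$, so that
$H^4(W')=H^5(W')=0$, and fix a point $w\in W'$. Let $s_0\in\A$ be a product of
$m$ sections of $\cO(1)$, five of which meet transversally at $w$, while the
others do not vanish there. We take $m$ so large that $K_W\otimes\pi^*L$ has a
section $\omega$ with $\omega(w)\neq0$.

All these data are defined over a countable algebraically closed field
$k\subset\C$. Let $s\in\A(\C)$ be generic over $k$. \emph{The fourfold of
Theorem~\ref{B} is $Y=Y_s$.}

There are local parameters $x_0,\dots,x_4$ at $w$ such that
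$s_0/s=x_0\cdots x_4$. Let $\Delta\subset W'$ be a small polydisc in these
coordinates. For $0<|t|\ll1$ the section $b(t)=s_0-ts$ lies in $T$, and
$$Y_{b(t)}\cap\Delta=\{x_0\cdots x_4=t\}$$
has the homotopy type of a $4$-torus. So
$H_5(\Delta,Y_{b(t)}\cap\Delta;\Z)\cong\Z$. Map a generator to
$H_5(W^\circ,Y_{b(t)};\Z)$ and transport it along any path in $T$ from $b(t)$
to $s$. We call the resulting classes in $H_5(W^\circ,Y;\Z)$ \emph{toric
thimbles}. Their set does not depend on the small number $t$, and is stable
under monodromy.

\begin{lemma}\label{span}
The toric thimbles generate a subgroup of finite index in $H_5(W^\circ,Y;\Z)$.
\end{lemma}
\begin{proof}
We use rational coefficients. For $b\in T$, duality \cite[\S2.4]{BS} gives
$H^j(W^\circ,Y_b)\cong H_{10-j}(\overline W-Y_b,o)$. This vanishes for
$j\le4$, because $\overline W-Y_b$ is affine of dimension five. By the Leray
spectral sequence and Proposition~\ref{nori} for $B=T$, the space
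$H^5(W^\circ,Y)$ has no non-zero monodromy invariants. In view of the exact
sequence
\begin{equation}\label{pair}
H^4(W^\circ)\to H^4(Y)\to H^5(W^\circ,Y)\to H^5(W^\circ),
\end{equation}
the invariants of $H^4(Y)$ are the classes coming from $W^\circ$.

Let $\tau\in H_4(Y)$ be the boundary of a toric thimble. The residue of
$\omega/b(t)$ is a holomorphic $4$-form on $Y_{b(t)}$. In $\Delta$ it equals
$g\,dx_1\cdots dx_4/(x_1\cdots x_4)$, where $g(w)\ne0$. Its integral over the
torus $|x_i|=|t|^{1/5}$ tends to $\pm(2\pi i)^4g(w)$ as $t\to0$, so
$\tau\neq0$. On the other hand $\tau$ bounds in $W^\circ$, so it is orthogonal
to the invariants. The monodromy on $H^4(Y)$ is semisimple
\cite[II, \S4.2]{D}, so the intersection form is non-degenerate on the
invariants. Therefore $\tau$ is not invariant.

The set $T$ is obtained from $\{b:b(o)\ne0\}$ by removing an irreducible
hypersurface, whose general point corresponds to a fourfold with a single
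node. The fundamental group of $\{b:b(o)\ne0\}$ is generated by a loop of
scalar multiples, which acts trivially. By Picard--Lefschetz theory
\cite[Ch.~3]{V}, the monodromy on $H^4(Y)$ is generated by reflections in
vanishing cycles, all conjugate up to sign. So a stable subspace either
consists of invariants or contains every vanishing cycle. In the second case it
is not orthogonal to $\tau$, since $\tau$ is not invariant.

Let $E\subset H^5(W^\circ,Y)$ be the annihilator of the toric thimbles. Its
inverse image in $H^4(Y)$ is stable and orthogonal to $\tau$. It thus consists
of invariants, and maps to zero in $E$. By (\ref{pair}), $E$ embeds in
$H^5(W^\circ)$. Hence $E$ consists of invariants, and $E=0$.
\end{proof}

\section{The 1-motive $\Alb_1$ of the generic fourfold}

\subsection{A rational morphism}\label{ratsec}
The point $s$ embeds $K=k(\A)$ in $\C$. Let $\overline K$ be its algebraic
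closure there. The components of $\cC=\cC_1(Y)$ are defined over
$\overline K$.

Consider a projective variety $V$ and a morphism $f:V\to\cC$, both defined over
$\overline K$. We spread them out over $k$. This gives a dense open set
$T^\circ\subset T$, a connected finite \'etale cover $T'\to T^\circ$, a point
$s'$ over $s$, a projective morphism $\cV\to T'$ with fibre $V$ at $s'$, and a
family of effective one-cycles in the fibres of $Y_\cV\to\cV$. Let
$I\subset Y_\cV$ be its support. We may shrink $T^\circ$ over $k$ without
losing the point $s$.

Take a smooth projective hypercovering $\cV_\bullet\to\cV$. After shrinking,
$\cV_j\to T'$ is smooth for $j\le8$. Proposition~\ref{nori} and cohomological
descent then give
\begin{equation}\label{conn}
H^i(W^\circ\times\cV,Y_\cV;\Q)=0\qquad(i\le8).
\end{equation}

The inverse image $I_j\subset Y_{\cV_j}$ of $I$ has codimension at least three,
so cohomology with supports in $I_j$ vanishes in degrees less than six. By
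descent,
$$H^6_I(Y_\cV,\Z(3))=\ker\bigl(H^6_{I_0}(Y_{\cV_0},\Z(3))\to
H^6_{I_1}(Y_{\cV_1},\Z(3))\bigr).$$
Over the smooth base $\cV_0$ our family is a cycle of codimension three, and
its two pull-backs over $\cV_1$ agree. We obtain a class
$$[f]\in H^6_I(Y_\cV,\Z(3))$$
of type $(0,0)$, which is additive in $f$ and compatible with pull-back.

By (\ref{conn}), the image of $[f]$ in $H^6(Y_\cV,\Q(3))$ extends uniquely to a
Hodge class on $W^\circ\times\cV$. Restrict this class to $W^\circ\times V$ and
take slant products. This gives a morphism of mixed Hodge structures
$$\rho_f:H_1(V,\Q)\to H^5(W^\circ,\Q(3)).$$
By uniqueness, $\rho_f$ is independent of the spreading, natural in $V$ and
additive in $f$. It vanishes if $f$ is constant. The maps attached to the
inclusions $\cC_\alpha\to\cC$ therefore combine to a morphism
$$\rho:\bH_1(Y)\otimes\Q\to H^5(W^\circ,\Q(3)).$$

\subsection{Integrality}
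\begin{thm}\label{int}
There is an integer $N_0\ge1$ such that $N_0\rho$ maps $\bH_1(Y)$ into
$H^5(W^\circ,\Z(3))/(\mathrm{torsion})$.
\end{thm}

We first reduce to families over curves. Represent a class in
$H_1(\cC_\alpha,\Z)$ by a pair $(\gamma,y)$ as in Section~\ref{abelsec}, using
a hypercovering defined over $\overline K$. We can move $y$ so that it is
supported on $\overline K$-points. In each component of $V_0$ of positive
dimension, take a smooth complete intersection curve over $\overline K$ through
the points of $\partial\gamma$. By the Lefschetz theorem, $\gamma$ is
homologous to a chain on these curves. Thus every element of $\bH_1(Y)$ comes
from $H_1(V,\Z)$ for some $f:V\to\cC$ over $\overline K$ with $\dim V\le1$.

Fix such an $f$ and keep the notation of Section~\ref{ratsec}. Let
$\Sigma\subset Y_{T'}$ be the image of $I$, and $U=Y_{T'}-\Sigma$. After
shrinking, all our families are topologically locally trivial over $T'$, and
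the fibres of $\Sigma$ have dimension at most two. Put
$U_\cV=U\times_{T'}\cV$.

The class $[f]$ maps to $H^6(Y_\cV,U_\cV;\Z(3))$. By (\ref{conn}) and the exact
sequence of a triple, it lifts uniquely to a Hodge class in
$H^6(W^\circ\times\cV,U_\cV;\Q(3))$. Restricting to the fibres, we get a
morphism of variations of mixed Hodge structure
$$\tilde\rho_b:H_1(V_b,\Q)\to H^5(W^\circ,U_b;\Q(3))\qquad(b\in T').$$
It has the following two properties.
\begin{enumerate}
\item[(a)] Its composite with the map to $H^5(Y_b,U_b;\Q(3))$ is the slant
product with $[f]$, and so preserves integral classes.
\item[(b)] For $b=s'$, its composite with the map to $H^5(W^\circ,\Q(3))$ is
$\rho_f$.
\end{enumerate}

\begin{lemma}\label{lift}
Every toric thimble is the image of a class in $H_5(W^\circ,U_{s'};\Z)$ which
is orthogonal to the image of $\tilde\rho_{s'}$.
\end{lemma}
\begin{proof}
The line $t\mapsto b(t)$ meets $T^\circ$, because $b(1)$ is generic over $k$.
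So $b(t)\in T^\circ$ for $0<|t|\ll1$. The path defining the thimble can be
moved into $T^\circ$ and then lifted to $T'$, starting from $s'$. It ends on a
branch of $T'$ over the punctured $t$-disc. Since $\tilde\rho$ is flat, it is
enough to construct the required class at one point of this branch. We
parametrize the branch by a smooth pointed algebraic curve $(R,0)$, with a
local parameter $v$ such that $t=v^e$.

\smallskip
\emph{Step 1: moving the torus off $\Sigma$.}
Let $\cY\subset W'\times R$ be defined by $s_0=v^es$. Near $(w,0)$ it is
\'etale over the toric variety $x_0\cdots x_4=v^e$, whose character lattice has
basis $x_1,\dots,x_4,v$. Choose a non-zero function $g$ on $\cY$ near $(w,0)$
which vanishes on $\Sigma$, and expand it as a series in the monomials of the
toric variety. The ideal generated by the monomials occurring in $g$ is
generated by finitely many distinct ones, say $\mu_0,\dots,\mu_l$.

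After renumbering, the real cocharacters which are positive on $x_0,\dots,x_4$
and on $\mu_1/\mu_0,\dots,\mu_l/\mu_0$ form a non-empty open cone. This cone
contains a basis of the cocharacter lattice. Let $y_0,\dots,y_4$ be the dual
basis of characters. Pulling back the corresponding toric chart gives a
birational morphism $\cY'\to\cY$ and a smooth point $w'$ over $(w,0)$, with
local parameters $y_0,\dots,y_4$. At $w'$ we have
$$v=y_0^{a_0}\cdots y_4^{a_4}\quad(\text{all }a_i>0),\qquad
g=\mu_0\cdot(\text{unit}).$$
So the Milnor fibre $\Xi$ of $v$ at $w'$ does not meet $\Sigma$.

As $v$ is a primitive character, its kernel is a connected four-dimensional
torus. Both $\Xi$ and $Y_{b(t)}\cap\Delta$ retract onto an orbit $\tau$ of the
maximal compact subgroup of this kernel. Let
$\theta\in H_5(\Delta,U_v\cap\Delta;\Z)$ be the class with boundary $\tau$. It
maps to a generator of $H_5(\Delta,Y_{b(t)}\cap\Delta;\Z)$. With the right
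sign, it therefore lifts our thimble.

\smallskip
\emph{Step 2: orthogonality.}
Put $U'_v=U_v\cap W'$. Since $H^4(W')=H^5(W')=0$, we have
$H^5(W',U'_v)\cong H^4(U'_v)$. Thus $\tilde\rho$ induces a morphism
$$\phi_v:H_1(V_v,\Q)(-3)\to H^4(U'_v,\Q)$$
of admissible variations near $v=0$, and the pairing of $\tilde\rho_v(\gamma)$
with $\theta$ is that of $\phi_v(\gamma)$ with $\tau$.

Pass to the limit mixed Hodge structures \cite{SZ}. Restriction to the Milnor
fibre is a morphism of mixed Hodge structures
$$H^4_{\lim}(U'_v,\Q)\to H^4(\Xi,\Q)\cong\Q(-4).$$
Indeed, take a Zariski neighbourhood of $w'$ whose fibres over $v\neq0$ map
into $U'_v$, and compactify it over $R$. Our map is the pull-back to these
fibres, followed by the passage from the cohomology of a nearby cycle complex
to its stalk at $w'$. Both respect mixed Hodge structures \cite{Sa}.

The variation $H_1(V_v)(-3)$ has types $(3,3)$, $(2,3)$ and $(3,2)$. Hence
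$F^4=0$ on it, and also on its limit. By strictness, every morphism from this
limit to $\Q(-4)$ is zero. So $\phi_v(\gamma)$ vanishes on $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{int}]
Let $N_0$ be the index in Lemma~\ref{span}. It does not depend on $f$. For
$\eta\in H_5(W^\circ,\Z)$, write $N_0\eta=\sum n_i\theta_i$ in
$H_5(W^\circ,Y;\Z)$, with toric thimbles $\theta_i$. Choose lifts
$\tilde\theta_i$ as in Lemma~\ref{lift}. Then
$N_0\eta-\sum n_i\tilde\theta_i\in H_5(W^\circ,U_{s'};\Z)$ is the image of some
$\xi\in H_5(Y,U_{s'};\Z)$. For $\gamma\in H_1(V,\Z)$, property (b) gives
$$N_0\langle\rho_f(\gamma),\eta\rangle
=\Bigl\langle\tilde\rho_{s'}(\gamma),\,N_0\eta-\sum n_i\tilde\theta_i\Bigr\rangle
=\langle\tilde\rho_{s'}(\gamma),\xi\rangle .$$
This lies in $\Z(3)$ by (a).
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Let $\Gamma_W=(p,\mathrm{id})_*\zeta\in CH^3(C\times W)$, and let $\Gamma$ be
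its restriction to $C\times Y$. Then $\Gamma_*[c]$ is the product of $\zeta$
with the fibre of $Y\to C$ over $c$. For $c\in S$ this fibre lies in $D'_c$,
because $Y$ misses $D$. It therefore maps to $\Fl$, and $\Gamma_*[c]=0$ by
(\ref{zeta}).

We can represent $\Gamma$, over $\overline K$, by a cycle whose components all
dominate $C$. Indeed, a component $\{c\}\times Z$ is rationally equivalent to a
difference of general very ample divisors on $C\times Z$. So $\Gamma$ is given
by two morphisms $f^\pm:C\to\cC$. Put
$$j=f^+_*-f^-_*:H_1(C,\Z)\to\bH_1(Y).$$
By (\ref{comp}), $j$ induces $\Phi\Gamma_*$ on Jacobians. After shrinking
$T^\circ$, the class $[f^+]-[f^-]$ on $C\times Y_{T'}$ is the restriction of
the class of $\Gamma_W$. Identifying $H_1(C,\Z)$ with $H^1(C,\Z(1))$, we get
$\rho j(x)=\pm p^*x\cup\zeta$, with a sign depending only on conventions.

Define $\kappa:H^5(W^\circ,\Z(3))\to H^1(C-S,\Z(1))=T_{Hodge}(M)$ by
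restricting to $(C-S)\times\Pi$, multiplying by $\zeta$ and integrating over
$\Pi$. By Theorem~\ref{int},
$$\psi=\pm N_0\,\kappa\rho:\bH_1(Y)\to T_{Hodge}(M)$$
is a morphism of integral ind-mixed Hodge structures. Equivalently, it is a
morphism $\Alb_1(Y)\to M$. By (\ref{zeta}), for the right sign, $\psi j$ is
$N=3N_0$ times the inclusion of $H^1(C,\Z(1))$. Hence $\psi\Phi\Gamma_*=N$.

Finally, the extension
$$0\to H_1(C,\Z)\to T_{Hodge}(M)\to\Div^0_S(C)\to0$$
is classified by $u$, and $\Phi\Gamma_*u=0$. So $j$ extends to a morphism
$\iota:T_{Hodge}(M)\to\bH_1(Y)$. The difference $\psi\iota-N$ factors through
$\Div^0_S(C)$, so its values are integral classes in $F^0$. If $u$ is
injective, such classes are zero. \qed

\section{Conjugate varieties}
\begin{proof}[Proof of Theorem~\ref{Cc}]
Suppose first that $n=4$ and $r=1$. Let $E$ be an elliptic curve over $\Q$, and
let $a\in E(\R)$ be a point which is not algebraic. Apply Theorem~\ref{B} to
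$C=E$ and $S=\{0,a\}$, so that $J(M)=E(\C)/\Z a$. With $f^\pm$ as above, put
$$z_b=f^+(b)-f^-(b)-f^+(0)+f^-(0)\qquad(b\in E(\C)).$$
The map $b\mapsto z_b$ is continuous. It induces a homomorphism
$E(\C)\to A_1(Y)$ which kills $a$. Let $E_0$ be the kernel of
$E(\C)\to Q_1(Y)$. It is a closed subgroup containing $\Z a$, so it has
dimension at least one.

By Lemma~\ref{cont}, $\psi\Phi$ induces a continuous homomorphism from
$\cZ_1(Y)_{\alg}$ to the circle $E(\C)/E(\R)$. The circle is Hausdorff, so this
homomorphism kills $\overline{\cZ_1(Y)_{\rat}}$. It sends $z_b$ to $Nb$, whence
$NE_0\subset E(\R)$. Thus $E_0$ has dimension exactly one, and the image of $E$
in $Q_1(Y)$ is a circle. Choose $b$ of infinite order in $E(\C)/E(\R)$. Then
$z=z_b$ satisfies (i).

A regular homomorphism from $A_1(Y)$ to an abelian variety restricts to an
algebraic homomorphism on $E$. This kills the point $a$ of infinite order, so
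it is zero. This gives (iii).

The group $\mathrm{Aut}(\C)$ acts transitively on the non-algebraic points of
$E(\C)$, and almost every point generates a dense subgroup of $E(\C)$. Choose
$\sigma$ such that $\sigma a$ generates a dense subgroup. The conjugate
morphisms $\sigma f^\pm$ define a continuous family $b'\mapsto z'_{b'}$ of
cycles on $\sigma Y$. We have $z'_{\sigma b}=\sigma z$, and $z'_{l\sigma a}$ is
rationally trivial for every integer $l$. Since $\sigma b$ is a limit of points
$l\sigma a$, we obtain (ii).

In general, take $X=Y\times\PP^{n-4}$ and the cycles $z_b\times\PP^{r-1}$.
Product with $\PP^{r-1}$ is continuous and preserves rational equivalence. On
Chow groups it has a left inverse given by a correspondence. Correspondences
between smooth projective varieties preserve the closure of rational
equivalence \cite[Theorem~1.2]{CH}. Hence the kernel of $E(\C)\to Q_r(X)$ is
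again $E_0$, and all the assertions carry over.
\end{proof}

\appendix
\section{Appendix: connectivity}\label{app}
We prove Proposition~\ref{nori}. The argument is Nori's \cite{N} (see also
\cite[Ch.~8]{V}), carried out with logarithmic poles along $D$. Condition
(\ref{star}) makes up for the failure of $\pi^*L$ to be ample. Let $\cK$ be the
kernel of the evaluation map $H^0(\overline W,L)\otimes\cO\to L$. We need a
vanishing lemma of a kind introduced by Green \cite{G}.

\begin{lemma}\label{green}
Let $\cF$ be a coherent sheaf on $\overline W$ and $l\ge0$. For $m$ large,
$H^j(\overline W,\cF\otimes\bigwedge^l\cK\otimes L)=0$ for all $j>0$.
\end{lemma}
\begin{proof}
We may replace $\bigwedge^l\cK$ by $\cK^{\otimes l}$, of which it is a direct
summand. The ideal $\mathcal I$ of the diagonal of
$\overline W\times\overline W$ is flat over the first factor. For $m$ large,
$R\mathrm{pr}_{0*}(\mathcal I\otimes\mathrm{pr}_1^*L)=\cK$. On
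$\overline W^{\,l+1}$ consider the sheaf
$$\mathcal G=\mathrm{pr}_0^*\cF\otimes\mathrm{pr}_{01}^*\mathcal I\otimes
\cdots\otimes\mathrm{pr}_{0l}^*\mathcal I,$$
which does not depend on $m$. The K\"unneth formula over $\overline W$ gives
$R\mathrm{pr}_{0*}(\mathcal G\otimes L^{\boxtimes(l+1)})
=\cF\otimes\cK^{\otimes l}\otimes L$. Now apply Serre's vanishing theorem on
$\overline W^{\,l+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nori}]
We also write $L$ and $\cK$ for their pull-backs to $W$. Apply
Lemma~\ref{green} to the sheaves $\pi_*(\Omega_W^{5-a}(\log D)(-D))$ and to all
$l\le8$. By (\ref{star}) and Serre duality on $W$, for $m$ large we have
\begin{equation}\label{van}
\textstyle H^q\bigl(W,\Omega^a_W(\log D)\otimes\bigwedge^l\cK^\vee\otimes
L^{-1}\bigr)=0\qquad(q\le4,\ l\le8,\ a\ge0).
\end{equation}

By the Mayer--Vietoris spectral sequence we may assume that $B$ is affine.
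Evaluation is a smooth morphism from $W\times B$ to the total space of $L$ over
$W$, and $Y_B$ is the inverse image of the zero section. It follows that
$\Omega^1_{W\times B}(\log(D\times B+Y_B))$ has a filtration whose quotients
are the pull-backs of $\Omega^1_W(\log D)$, $\cO_W$, $\cK^\vee$ and
$\Omega^1_{B/\A}$. Moreover, $\cO(-Y_B)$ is the pull-back of $L^{-1}$. Put
$$\mathcal A^\bullet=\Omega^\bullet_{W\times B}(\log(D\times B+Y_B))(-Y_B).$$
Then (\ref{van}) gives $H^q(W\times B,\mathcal A^a)=0$ for $q\le4$ and
$a\le8$. Hence
$$\mathbb H^i(W\times B,\mathcal A^{\ge i-4})=0\qquad(i\le8).$$

The complex $\mathcal A^\bullet$ computes $H=H^i(W^\circ\times B,Y_B;\C)$. The
Hodge filtration of $H$ is given by truncating the analogous complex on a
normal crossing compactification. So $F^{i-4}H$ lies in the image of the group
just shown to vanish. Thus $F^{i-4}H=0$, and by Hodge symmetry all weights of
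$H$ are at most $2(i-5)$.

On the other hand, $H$ lies between $H^{i-1}(Y_B)$ and $H^i(W^\circ\times B)$
in an exact sequence. Both varieties are smooth, so all weights of $H$ are at
least $i-1$. For $i\le8$ we have $2(i-5)<i-1$, and therefore $H=0$.
\end{proof}

\end{document}
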